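\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\ch}{\operatorname{ch}}

\title{Immersions associated with holomorphic germs on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A holomorphic germ from a normal surface singularity $(X,0)$ to $(\C^3,0)$, immersive away from $0$, gives an immersion of the link into $S^5$. For $X=\C^2$, N\'emethi and Pint\'er computed its Smale invariant $\Omega$ and showed that the values are the non-positive integers. We treat every $X$. The regular homotopy class is determined by a number of cross caps, we give a closed formula for $\Omega$, and the values fill a half-line with finitely many gaps. We prove the sharp inequality $\Omega\le -12p_g-\frac32(K^2+s)$, in which equality holds exactly for embeddings. No Gorenstein or smoothability assumption is needed. For normal isolated singularities of dimension $n\ge3$ we classify the holomorphic classes in every codimension. For the target $\C^{2n-1}$ there are exactly two if $n$ is odd and exactly four if $n$ is even. For any other target there is at most one.
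\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(X,0)\subset(\C^m,0)$ be a normal isolated singularity of dimension $n\ge2$, possibly a smooth point, and let $M$ be its link. We call a holomorphic germ $\Phi=(\phi_1,\dots,\phi_p):(X,0)\to(\C^p,0)$ \emph{admissible} if it is an immersion on $X^*=X\setminus\{0\}$. Such a germ restricts to an immersion $f_\Phi:M\looparrowright S^{2p-1}$. The regular homotopy classes of these immersions are called \emph{holomorphic}. They form a subset $\Imm_{hol}(X,S^{2p-1})$ of the set $\Imm(M,S^{2p-1})$ of all regular homotopy classes.

For $X=\C^2$ and $p=3$ the Smale invariant $\Omega$ identifies $\Imm(S^3,S^5)$ with $\Z$. Answering a question of Mumford \cite{Mu}, N\'emethi and Pint\'er \cite{NP} proved that $\Omega(f_\Phi)=-C(\Phi)$, where $C(\Phi)$ counts the cross caps of a generic perturbation. They showed that the values are exactly the non-positive integers, and that the value $0$ characterizes embeddings. We remove the restrictions on the source and on the dimensions.

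\begin{question}
Let $(X,0)$ and $p>n$ be arbitrary.

(a) What is the set $\Imm_{hol}(X,S^{2p-1})$?

(b) Which analytic invariants determine the class of $f_\Phi$, and what does this class say about $X$ and $\Phi$?
\end{question}

\subsection{The set $\Imm_{hol}(X,S^5)$ for surfaces}
Let $n=2$ and $p=3$. The Smale invariant extends to a rational number $\Omega(f)$ for those immersions $f:M\looparrowright S^5$ whose normal Euler class is torsion (see \ref{ss:smale}). These include all the $f_\Phi$. Let $C(\Phi)$ be the number of cross caps which appear on $X^*$ in a generic perturbation of $\Phi$; the space $X$ is not deformed. Let $\Lambda:\C^m\to\C^3$ be a general linear map, and set
\[
\Omega_X=\Omega(f_\Lambda),\qquad \cS(X)=\{C(\Phi):\Phi\text{ admissible}\}\subset\Z_{\ge0}.
\]
Let $\cN$ be $\Omega^1_X$ modulo torsion, and put $\ell(\Phi)=\dim_\C\cN_0/\sum_i\cO_{X,0}\,d\phi_i$. Fix a resolution of $X$ with $s$ irreducible exceptional curves and rational canonical cycle $K$. The number $K^2+s$ depends only on $M$.

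\begin{thm}\label{th:main}
Let $(X,0)$ be any normal surface singularity.

(a) $\Omega$ maps $\Imm_{hol}(X,S^5)$ bijectively onto $\{\Omega_X-k:k\in\cS(X)\}$. The set $\cS(X)$ contains $0$ and has finite complement in $\Z_{\ge0}$.

(b) For every admissible $\Phi$,
\[
\Omega(f_\Phi)=\Omega_X-C(\Phi),\qquad C(\Phi)=\ell(\Phi)-\ell(\Lambda).
\]
Moreover, in general linear coordinates on $\C^3$,
\begin{equation}\label{eq:closed}
\Omega(f_\Phi)=\mu(\phi_1)-P_2\cdot P_3-\tfrac12(K^2+s)-b_1(M).
\end{equation}
Here $P_j\subset X$ is the zero divisor of $d\phi_1\wedge d\phi_j$, the product is Mumford's local intersection number, and $1-\mu(\phi_1)$ is the Euler characteristic of the Milnor fibre of $\phi_1:X\to\C$.
\end{thm}

Gaps in $\cS(X)$ are a new feature, and every singular hypersurface has them. We bound them effectively and compute them in several families, but we do not have a closed formula for this finite set in general. The gaps disappear if the cross caps need not be concentrated at the origin (Proposition \ref{pr:fill}).

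\subsection{The end of the half-line and embeddings}
The inequality $\Omega\le0$ of the smooth case has the following sharp extension, in which $p_g$ is the geometric genus of $(X,0)$.

\begin{thm}\label{th:ineq}
For every normal surface singularity and every admissible $\Phi:(X,0)\to(\C^3,0)$,
\begin{equation}\label{eq:ineq}
\Omega(f_\Phi)\le-12p_g-\tfrac32(K^2+s).
\end{equation}
The following are equivalent:
\begin{enumerate}
\item equality holds in \eqref{eq:ineq};
\item $\Phi$ is an analytic embedding (so $X$ is a hypersurface);
\item $f_\Phi$ is an embedding.
\end{enumerate}
\end{thm}

Thus the regular homotopy class of $f_\Phi$ bounds the analytic invariant $p_g$. By \eqref{eq:closed}, applied to $\Lambda$, we also get the bound
\[
12p_g+K^2+s-b_1(M)\le P_2\cdot P_3-\mu(\phi_1)
\]
in terms of polar curves and a hyperplane section, with equality exactly for hypersurfaces. The left side is Laufer's expression for the Milnor number \cite{La}.

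If $X$ has a Gorenstein smoothing, one can approach \eqref{eq:ineq} by counting cross caps on the Milnor fibre. In general there is no such fibre. Our proof uses instead the Galois closure of a generic projection to the plane, and a flag of subbundles on it.

\subsection{Arbitrary dimensions}
The number $C(\Phi)$ and the set $\cS(X)$ are defined in the same way whenever $p=2n-1$. Let $C_4(X)\subset\C^m$ be Whitney's cone of limits at $0$ of tangent vectors of $X^*$. Its dimension is at most $2n-1$.

\begin{thm}\label{th:high}
Let $(X,0)$ be a normal isolated singularity of dimension $n\ge2$, and let $p>n$.

(a) If $p<\dim C_4(X)$, there is no admissible germ. If $p\ge\dim C_4(X)$ and $p\ne2n-1$, then $\Imm_{hol}(X,S^{2p-1})$ has exactly one element.

(b) Let $p=2n-1$ and $n\ge3$. Put $r_n=2$ for $n$ odd and $r_n=4$ for $n$ even. Then $f_\Phi\mapsto C(\Phi)\bmod r_n$ is a well-defined bijection $\Imm_{hol}(X,S^{4n-3})\to\Z/r_n$.
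\end{thm}

\subsection{}
Geometric invariants of immersed $3$-manifolds in $5$-space were constructed by Saeki, Sz\H ucs and Takase \cite{SST} and by Juh\'asz \cite{Ju}. Our $\Omega$ is a signature defect of the same kind. Tanabe \cite{T1} determined the class of the inclusion of the link of an isolated surface singularity in $\C^3$, which is the equality case of Theorem \ref{th:ineq}. Inclusions of some higher dimensional links were studied in \cite{KNS}. In \cite{T2} Tanabe extended the complex Smale invariant of \cite{NP} to spheres of higher dimension, using relative Thom polynomials.

Section \ref{s:complex} adapts the linking number argument of \cite{NP}. The definition of $C(\Phi)$ is modelled on the multiplicity of a pair of modules \cite{KT}, and its expression by $\ell$ extends Mond's formula for smooth sources (see \cite{Mo,NP}). Measuring a singular point by its contribution to a global pinch point formula is in the spirit of de Jong's virtual number of $D_\infty$ points \cite{dJ}. Galois closures of generic projections are a classical tool, see \cite{MT}. Smooth immersions in the dimensions of Theorem \ref{th:high}(b) were enumerated by Li \cite{Li}. We prove what we need by Koschorke's singularity method \cite{Ko}.

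\begin{ex}\label{ex:ade}
For the simple singularities $A_k$, $D_k$, $E_k$, the holomorphic values of $\Omega$ are exactly the numbers $-\frac32k-j$, where
\[
j\in\{0,2,3,4,\dots\}\ \text{ for }A_k,\qquad
j\in\{0,3,4,5,\dots\}\ \text{ for }D_k,E_k.
\]
This and further examples are worked out in section \ref{s:ex}.
\end{ex}

\section{Basic definitions and preliminary properties}

\subsection{The immersion of the link}
For small $\epsilon$ put $X_\epsilon=X\cap\{|z|\le\epsilon\}$ and $M=\partial X_\epsilon$. The link is connected because $X$ is normal. We write
\[
T=TX^*|_M=\R\oplus TM,
\]
with the outward normal first. An admissible $\Phi$ has $\Phi^{-1}(0)=\{0\}$. So for small $\delta$ the manifold $\Phi^{-1}(S^{2p-1}_\delta)$ is isotopic to $M$ in $X^*$, by the flow of a vector field along which both $|z|$ and $|\Phi|$ increase \cite[(2.5)]{Lo}. The restriction of $\Phi$ to this manifold is $f_\Phi$.

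For any $f:M\looparrowright S^{2p-1}$ define a real monomorphism $\hat f:T\to\R^{2p}$ by $\hat f_x(a,v)=af(x)+df_x(v)$.

\begin{lem}\label{le:formal}
For $p>n$, the map $f\mapsto\hat f$ is a bijection from $\Imm(M,S^{2p-1})$ to the homotopy classes of real monomorphisms $T\to\R^{2p}$. It sends $f_\Phi$ to the class of $d\Phi|_M$.
\end{lem}

\begin{proof}
The space of monomorphisms deformation retracts to those which send the normal to a unit vector orthogonal to the image of $TM$. These are the bundle monomorphisms $TM\to TS^{2p-1}$, so the first claim is Hirsch's theorem \cite{Hi}. On $\Phi^{-1}(S_\delta^{2p-1})$ the maps $d\Phi$ and $\hat f_\Phi$ agree on tangent vectors, and both send the normal to an outward vector. Hence they are linearly homotopic.
\end{proof}

\subsection{Cross caps on a singular source}\label{ss:caps}
Let $Y\subset X\times\PP^{m-1}$ be the closure of the bundle $\PP(TX^*)$ of tangent lines. It is irreducible of dimension $2n-1$. Its fibre over $0$ is $Y_0=\PP(C_4(X))$, of dimension at most $2n-2$. Let $Y_\epsilon$ be the part over $X_\epsilon$, so that $\partial Y_\epsilon=\PP(T)$, and let $L=\cO(1)$.

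The differential $d\Phi$ is a section of $L^{\oplus p}$ on $Y$. On $Y_0$ it is given by the linear part of $\Phi$. Denote its zero set by $Z(\Phi)$. Then $\Phi$ is admissible if and only if $Z(\Phi)\subset Y_0$ for a small representative.

Let $\Phi$ be admissible and let $A:\C^m\to\C^p$ be a small linear map. Then $Z(\Phi+A)\cap Y_\epsilon$ misses $\partial Y_\epsilon$. It is therefore a compact analytic set, and it lies over finitely many points of $X_\epsilon$.

Now let $p=2n-1$. Linear maps generate $L^{\oplus p}$, so for generic $A$ the set $Z(\Phi+A)$ misses $Y_0$ and consists of transverse zeros. By Whitney's criterion these are the cross caps of $\Phi+A$, with local form
\[
(u,v)\mapsto(u^2,uv,v),\qquad u\in\C,\ v\in\C^{n-1}.
\]
Their number is $C(\Phi)$. To see that it is independent of $A$, regard a complex monomorphism $\alpha:T\to\C^{2n-1}$ as a nowhere zero section over $\partial Y_\epsilon$, and take the relative Euler number
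\begin{equation}\label{eq:euler}
C(\alpha)=\big\langle e(L^{\oplus(2n-1)},\alpha),[Y_\epsilon,\partial Y_\epsilon]\big\rangle.
\end{equation}
Then $C(\Phi)=C(d\Phi|_M)$. For any small $A$, the number $C(\Phi)$ is the sum of the numbers $C$ of the germs of $\Phi+A$ at the points of $X_\epsilon$. In particular, the germ at $0$ satisfies
\begin{equation}\label{eq:semi}
C(\Phi+A)\le C(\Phi).
\end{equation}

\begin{lem}\label{le:zero}
Let $\Phi:(X,0)\to(\C^p,0)$ be admissible, $p\ge n$, and suppose that $Z(\Phi)\ne\emptyset$. Then $p\ge2n-1$, and if $p=2n-1$ then $C(\Phi)>0$.
\end{lem}

\begin{proof}
Take $y=(x,[v])\in\PP(TX^*)$ close to $Z(\Phi)$, with $|v|=1$. Then $d\Phi_x(v)$ is small, so there is a small $A$ such that $d\Phi_x+A$ has kernel exactly $\C v$ on $T_xX$. By the finiteness noted above, $y$ is an isolated point of $Z(\Phi+A)$. It is cut out by $p$ equations in a manifold of dimension $2n-1$, so $p\ge2n-1$. If $p=2n-1$, it contributes positively to $C(\Phi)$.
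\end{proof}

\begin{prop}\label{pr:length}
If $(n,p)=(2,3)$, then $C(\Phi)=\ell(\Phi)-\ell(\Lambda)$.
\end{prop}

\begin{proof}
Let $\Phi_t$ be a holomorphic one-parameter family of maps on $X_\epsilon$, immersive along $M$. The forms $d\phi_{t,i}\wedge d\phi_{t,j}$ and $d\phi_{t,i}$ define a complex
\[
0\to\mathcal Hom(\Omega_X^2,\cO_X)\to\cO_X^3\to\cN\to\mathcal Q_t\to0,
\]
where $\mathcal Q_t$ is the cokernel. It is exact off a finite set. The first term is reflexive. So is the kernel of $\cO_X^3\to\cN$, because $\cN$ is torsion free. As $X$ is normal, the complex is exact for each $t$. Its first three terms do not depend on $t$, so the $\mathcal Q_t$ form a flat family and their total length is constant.

A cross cap has length one. Hence $\ell(\Phi)=C(\Phi)+\ell(\Psi)$, where $\Psi=\Phi+A$ with $A$ small and generic. For all but finitely many $t\in\C$, including $0$ and $1$, the differential of $(1-t)\Psi+t\Lambda$ has no zero on $Y_0$. Near such $t$ it has no zero on a fixed neighbourhood of $Y_0$, so $\ell$ is locally constant there. Thus $\ell(\Psi)=\ell(\Lambda)$.
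\end{proof}

\subsection{The Smale invariant}\label{ss:smale}
Let $f:M^3\looparrowright S^5$ have normal bundle $\nu$ with torsion Euler class. Choose a compact oriented $4$-manifold $W$ with boundary $M$, and a complex line bundle $N$ on $W$ extending $\nu$. This is possible because the third oriented bordism group of $\C P^\infty$ vanishes. The map $\hat f$ and the inclusion of $\nu$ trivialize $TW\oplus N$ along $M$. Using the relative Pontryagin number, put
\begin{equation}\label{eq:def}
\Omega(f)=\tfrac12\big(3\sigma(W)+c_1(N)^2-p_1(TW\oplus N,f)\big)\in\Q.
\end{equation}
The square $c_1(N)^2$ is defined by a lift to $H^2(W,M;\Q)$. All three terms are additive when two choices are glued along $M$, and the expression vanishes on closed manifolds by the signature theorem. So $\Omega(f)$ is well defined, and it is invariant under regular homotopy.

For $M=S^3$ and $W=B^4$, the number $\frac12p_1$ is, up to sign, the class of the framing in $\pi_3(SO(6))$. Hence $\Omega$ is the classical Smale invariant. We will see that the cross cap has $\Omega=-1$, so the sign is the one fixed in \cite{NP}.

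\section{The complex Smale invariant}\label{s:complex}

\subsection{}
In this section $p=2n-1$. The integer \eqref{eq:euler} plays the role of the complex Smale invariant.

\begin{prop}\label{pr:complex}
$C$ is a bijection from the homotopy classes of complex monomorphisms $T\to\C^{2n-1}$ to $\Z$.
\end{prop}

\begin{proof}
The Stiefel manifold $V_n(\C^{2n-1})$ is $(2n-2)$-connected, and $\pi_{2n-1}\cong\Z$. The isomorphism is the linking number with the variety of non-injective matrices, since a small normal sphere of this variety has linking number one. Let $\alpha\#k$ be $\alpha$ modified over a disc in $M$ by $k\in\pi_{2n-1}$. As $M$ is connected of dimension $2n-1$, every monomorphism is homotopic to some $\alpha\#k$.

The difference $C(\alpha\#k)-C(\alpha)$ is the algebraic number of zeros on $\PP(T)\times[0,1]$ of a generic homotopy through homomorphisms. We can take the homotopy constant off the disc. The difference is then the linking number, which is $k$ for the appropriate choice of generator.
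\end{proof}

\subsection{Comparison with the real invariant for surfaces}
Let $n=2$, let $W\to X_\epsilon$ be the chosen resolution, and put $\omega=\det T^*W$. Then $\sigma(W)=-s$ and $\chi(W)=1-b_1(M)+s$. Since the intersection form is nondegenerate, $c_1(\omega)|_M$ is torsion, and $c_1(\omega)^2=K^2$.

A complex monomorphism $\alpha:T\to\C^3$ has cokernel $\omega|_M$, so it trivializes $TW\oplus\omega$ along $M$. Let $\kappa(\alpha)$ be the relative number $\ch_2=\frac12p_1$ of this bundle. The immersion $f_\alpha$ given by Lemma \ref{le:formal} satisfies
\begin{equation}\label{eq:kappa}
\Omega(f_\alpha)=\tfrac12(K^2-3s)-\kappa(\alpha).
\end{equation}
Write $\kappa(\Phi)=\kappa(d\Phi|_M)$ and $\eta_j=d\phi_1\wedge d\phi_j$. Since $\ch_2$ is invariant under duality, $\kappa(\Phi)$ is $\ch_2$ of the class in $K(W,M)$ of the complex
\[
\mathcal C_\Phi:\quad
\omega^{-1}\xrightarrow{\ (d\phi_2\wedge d\phi_3,\,-\eta_3,\,\eta_2)\ }\C^3
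\xrightarrow{\ (d\phi_1,d\phi_2,d\phi_3)\ }T^*W,
\]
which is placed in degrees $0,1,2$ and is exact along $M$.

\begin{lem}\label{le:linkage}
Suppose that $d\phi_1$ has no zero on $X^*$ and that $\eta_2,\eta_3\not\equiv0$. Then
\[
\kappa(\Phi)=P_2\cdot P_3+K^2-\mu(\phi_1)-s+b_1(M).
\]
The assumptions hold in general linear coordinates on $\C^3$.
\end{lem}

\begin{proof}
The $d\phi_i$ generate $T^*X^*$. By Sard's theorem a general linear combination has a discrete zero set on $X^*$. This set cannot accumulate at $0$, by analyticity. The last assertion follows.

As $\Phi$ is admissible, $\eta_2$ and $\eta_3$ have no common zero on $X^*$. So the Koszul complexes
\[
\mathcal A:\ \C\xrightarrow{d\phi_1}T^*W\xrightarrow{d\phi_1\wedge}\omega,
\qquad
\mathcal B:\ \omega^{-1}\xrightarrow{(-\eta_3,\eta_2)}\C^2\xrightarrow{(\eta_2,\eta_3)}\omega
\]
are exact along $M$. The identity, the projection to the last two coordinates, and $d\phi_1\wedge$ form a morphism $\mathcal C_\Phi\to\mathcal B$. Its total complex contains $\mathcal A$, shifted by one, and the quotient is exact on all of $W$. Hence $[\mathcal C_\Phi]=[\mathcal B]-[\mathcal A]$ in $K(W,M)$.

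For the Koszul complex of a section of a rank two bundle, also after a twist by a line bundle, $\ch_2$ is the relative Euler number of the section. The divisor of $\eta_j$ on $W$ is $K$ plus the Mumford pull-back of $P_j$. Thus $\ch_2[\mathcal B]=P_2\cdot P_3+K^2$. By Morse theory for a perturbation of $\operatorname{Re}\phi_1$ on the Milnor tube in $W$, the total index of $d\phi_1$ is $\chi(W)$ minus the Euler characteristic of the Milnor fibre. Thus $\ch_2[\mathcal A]=\mu(\phi_1)+s-b_1(M)$.
\end{proof}

For $X=\C^2$ and $W=B^4$ the lemma gives $\kappa=0$ for a linear embedding, and $\kappa=1$ for the cross cap $(v,u^2,uv)$.

\begin{prop}\label{pr:diff}
For every complex monomorphism $\alpha:T\to\C^3$ we have $\Omega(f_\alpha)=\Omega_X-C(\alpha)$.
\end{prop}

\begin{proof}
Passing from $\alpha$ to $\alpha\#1$ changes the framing over a disc by a fixed generator of $\pi_3(SU(3))$. So it changes $\kappa$ by a constant independent of $X$ and $\alpha$. By the two examples above, the constant is $1$. Hence $\kappa-C$ does not depend on $\alpha$. Now use \eqref{eq:kappa} and $C(\Lambda)=0$.
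\end{proof}

\subsection{Comparison with the real invariant in higher dimensions}

\begin{prop}\label{pr:mod}
Let $n\ge3$. Two complex monomorphisms $\alpha,\beta:T\to\C^{2n-1}$ are homotopic through real monomorphisms if and only if $C(\alpha)\equiv C(\beta)\pmod{r_n}$.
\end{prop}

\begin{proof}
We may assume that $\beta=\alpha\#k$ with $k\ge0$. By \cite{Pa}, the group $\pi_{2n-1}(V_{2n}(\R^{4n-2}))$ is $\Z/2\oplus\Z/2$ for odd $n\ge3$, and $\Z/4$ for even $n\ge4$. So if $r_n$ divides $k$, the modification is trivial among real monomorphisms.

Conversely, let $\beta_t$ be a homotopy of real monomorphisms from $\alpha$ to $\beta$. Choose also a homotopy $\alpha_t$ of complex homomorphisms from $\alpha$ to $\beta$, whose section of $L^{\oplus p}$ over $Q=\PP(T)\times[0,1]$ has exactly $k$ zeros, all transverse and of the same sign. It is obtained by crossing the variety of non-injective matrices $k$ times.

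Let $\PP_\R(T)$ be the bundle of real lines in $T$, and let $Q_\R=\PP_\R(T)\times[0,1]$. The map $\R v\mapsto v\otimes v$, $|v|=1$, identifies $\PP_\R(T)\to\PP(T)$ with the circle bundle of $L^{-2}$. The pull-back of $L$ has fibre $\operatorname{Hom}_\R(\R v,\C)$. So a real homomorphism $T\to\C^p$ gives a section of $L^{\oplus p}$ over $\PP_\R(T)$, which vanishes at the lines in its kernel.

Interpolate linearly between $\alpha_t$ and $\beta_t$. We get a section over $Q_\R\times[0,1]$, which we take independent of the last coordinate near $Q_\R\times0$. It has no zeros on the rest of the boundary. After a perturbation away from the boundary, its zero set is a compact oriented surface $\Sigma$. The boundary of $\Sigma$ consists of $k$ equally oriented fibres of $Q_\R\to Q$.

Collapse each boundary circle to a point. This gives a closed oriented surface $\bar\Sigma$ and a map $g:\bar\Sigma\to\PP(T)$. The bundle $g^*L^{-2}$ has a section with $k$ zeros of the same index $\pm1$. Hence
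\[
k=\pm2\deg g^*L,
\]
and $k$ is even. This settles the case of odd $n$.

Transversality gives $T\Sigma\oplus L^{\oplus p}\cong T\PP(T)\oplus\R^3$ over $\Sigma$. Along a boundary circle, $T\Sigma$ is framed by the fibre direction and the last coordinate direction. With this framing the isomorphism is constant along the circle, because it comes from the derivative at a single zero in $Q$. It therefore descends to
\[
\theta\oplus g^*L^{\oplus p}\cong g^*T\PP(T)\oplus\R^3\cong g^*\big(T\oplus(T\otimes L)\big)
\]
over $\bar\Sigma$, where the second isomorphism comes from the Euler sequence. The plane bundle $\theta$ has Euler number $\chi(\Sigma)\equiv k\equiv0\pmod2$. Comparing $w_2$ gives $p\deg g^*L\equiv n\deg g^*L\pmod2$. If $n$ is even, then $p-n$ is odd, so $4$ divides $k$.
\end{proof}

\section{Realization of the cross cap numbers}\label{s:real}

\subsection{}\label{ss:generic}
Let $n\ge2$ and $p=2n-1$. For $j=1,2$ let $\mathcal P_j$ be the span of the monomials of degrees $j,\dots,j+3$ on $\C^m$. Its elements take arbitrary $1$-jets at any two distinct non-zero points. Indeed, one can multiply the polynomials of degree at most $3$ by the $j$-th power of a linear form which vanishes at neither point.

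Choose a generic $\Phi=(\Phi',\phi)\in\mathcal P_j^{2n-2}\times\mathcal P_j$. By Sard's theorem:
\begin{enumerate}
\item $Z(\Phi)\setminus Y_0$ is discrete;
\item $\Gamma=Z(\Phi')\setminus Y_0$ is a smooth curve, cut out transversally;
\item the pairs of points of $\Gamma$ which lie over distinct points of $X$ and have the same image under $\Phi'$ form a discrete set.
\end{enumerate}
In (3) the expected dimension is $4-2n\le0$.

The image of $Z(\Phi)$ in $X$ is analytic, so (1) shows that $\Phi$ is admissible. Hence $\Phi'$ has corank at most one on $X^*$ near $0$, and $\Gamma\to X^*$ is injective there. By (3), $\Phi'$ maps the germ of $\Gamma$ generically injectively onto a punctured curve germ. Let $(\Delta,0)\subset(\C^{2n-2},0)$ be its closure, with the reduced structure. A priori it may be empty.

\begin{lem}\label{le:add}
Let $u\in\cO_{\C^{2n-2},0}$ vanish identically on no branch of $\Delta$. Then $\Psi=(\Phi',(u\circ\Phi')\phi)$ is admissible, and
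\[
C(\Psi)=C(\Phi)+\dim_\C\cO_{\Delta,0}/(u).
\]
\end{lem}

\begin{proof}
A unipotent automorphism of $L^{\oplus p}$ takes $d\Psi$ to $(d\Phi',(u\circ\Phi')d\phi)$. This proves admissibility, and also the formula if $u$ is a unit. Otherwise replace $u$ by $u-\lambda$, with $\lambda\ne0$ small. Near $Y_0$ the new section differs from $d\Phi$ by an automorphism, so it contributes $C(\Phi)$. Its other zeros are the points of $\Gamma$ where $u\circ\Phi'=\lambda$. They are transverse, and their number is $\dim\cO_{\Delta,0}/(u)$.
\end{proof}

\begin{prop}\label{pr:cofinite}
For every $n\ge2$, the set $\cS(X)$ contains $0$ and all large integers. If $X$ is a singular surface, it contains every $k\ge2\delta(\Delta)$, where $\Delta$ is the discriminant curve of a generic $\Phi'\in\mathcal P_1^2$.
\end{prop}

\begin{proof}
A general linear map has $C=0$. Suppose that $\Delta\ne\emptyset$. Its conductor is an ideal $\bigoplus_it_i^{c_i}\C\{t_i\}$ of the normalization, with $\sum c_i\le2\delta(\Delta)$. The elements $u=(t_1^{c_1+k},t_2^{c_2},\dots)$ show that $\cS(X)$ contains every integer $\ge C(\Phi)+2\delta(\Delta)$.

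For $j=2$ we have $Y_0\subset Z(\Phi')$. By Lemma \ref{le:zero}, $\Phi'$ is not admissible, so $\Delta\ne\emptyset$. For $j=1$ we have $C(\Phi)=0$. If in this case $n=2$ and $\Delta=\emptyset$, then $\Phi'$ is an unramified covering of a punctured ball in $\C^2$. It has degree one, and $X$ is smooth.
\end{proof}

\section{The inequality $\Omega_X\le-12p_g-\frac32(K^2+s)$}\label{s:ineq}

\subsection{A projective model}
In this section $n=2$. Isolated singularities are algebraic \cite[Theorem 3.8]{Ar}. So there is a normal projective surface $\bar X$, smooth off a point $o$, with $(\bar X,o)\cong(X,0)$. On normal surfaces we use Mumford's intersection numbers \cite{Mu}. The product of two effective divisors without common components is a sum of positive local terms, one for each common point.

Let $H$ be the fifth power of a very ample line bundle, so that its sections take arbitrary $2$-jets at any two points. Take four general sections, and put
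\[
F=(x_0:x_1:x_2:x_3):\bar X\to\PP^3,\qquad
\pi=(x_0:x_1:x_2):\bar X\to\PP^2.
\]
Then $\pi$ is finite of degree $d=H^2\ge3$, and the following hold.
\begin{enumerate}
\item $F$ is birational onto its image. Its germ $\Phi$ at $o$ has $Z(\Phi)=\emptyset$, so $\Omega(f_\Phi)=\Omega_X$.
\item Off $o$, the map $F$ is an immersion except at finitely many cross caps, say $c$ of them. At each of these $\pi$ is a fold $(u,v)\mapsto(u^2,v)$.
\item Outside a finite subset of $\PP^2$, each fibre of $\pi$ contains at most one critical point, and this point is a fold.
\end{enumerate}
These are dimension counts in jets and pairs of jets. The condition $F(x)=F(y)$ has codimension $3$. A critical point of $\pi$ which is not a fold has codimension $2$, and codimension $3$ if $F$ is also singular there. Two critical points in one fibre have codimension $4$.

Set
\[
\Pi=6H^2+4HK_{\bar X}+2K_{\bar X}^2-12\chi(\cO_{\bar X}).
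\]
For a smooth surface this is the classical number of pinch points.

\begin{lem}\label{le:defect}
$-12p_g-\frac32(K^2+s)-\Omega_X=\Pi-c$.
\end{lem}

\begin{proof}
Let $\tilde X\to\bar X$ be the resolution, with canonical class $\tilde K$. The differential of $F$ defines a complex
\[
\cO(-\tilde K-4H)\to F^*T^*\PP^3\to T^*\tilde X.
\]
It is exact off the exceptional set and the cross caps. Near these it is the complex $\mathcal C$ of the corresponding germ of $F$. Taking $\ch_2$ gives
\begin{align*}
\kappa(\Phi)+c
&=\tfrac12(\tilde K+4H)^2-2H^2+\tfrac12\tilde K^2-c_2(\tilde X)\\
&=6H^2+4H\tilde K+2\tilde K^2-12\chi(\cO_{\tilde X})
=\Pi+2K^2+12p_g.
\end{align*}
We used Noether's formula, $\tilde K^2=K_{\bar X}^2+K^2$, and $\chi(\cO_{\tilde X})=\chi(\cO_{\bar X})-p_g$. Now apply \eqref{eq:kappa}.
\end{proof}

\subsection{The Galois closure}
The monodromy group of $\pi$ is transitive and is generated by transpositions. So it is the symmetric group $\mathfrak S_d$. Let $q:\hat X\to\PP^2$ be the normal Galois closure. It has degree $d!$, and its general point is an ordered fibre of $\pi$. Let $\tau_1,\dots,\tau_d:\hat X\to\bar X$ be the projections, and let $R_{ij}$ be the reduced divisor on which $\tau_i=\tau_j$.

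At a general point of $R_{ij}$ there are local coordinates with
\begin{equation}\label{eq:model}
q=(u^2,v),\qquad\tau_i=(u,v),\qquad\tau_j=(-u,v).
\end{equation}
The other $\tau_k$ are $q$ followed by local inverses of $\pi$. Hence the ramification divisor $R\sim K_{\bar X}+3H$ of $\pi$ satisfies $\tau_1^*R=\sum_{j>1}R_{1j}$.

Let $X_2=\hat X/\mathfrak S_{d-2}$, where $\mathfrak S_{d-2}$ fixes $1$ and $2$. This is the normalization of the closure of the set of pairs of distinct points in a fibre of $\pi$. Let $R'\subset X_2$ be the reduced image of $R_{12}$. Its pull-back to $\hat X$ is $R_{12}$.

Write $h$ for the pull-back of $\cO_{\PP^2}(1)$ to $X_2$ or to $\hat X$. By (1), the section $\tau_1^*x_3-\tau_2^*x_3$ of $h$ on $X_2$ is not zero. Its divisor is $R'+D'$ with $D'\ge0$. At a fold of $\pi$, the pairs $((u,v),(-u,v))$ give a smooth chart of $X_2$ in which $R'=\{u=0\}$, and
\[
x_3(u,v)-x_3(-u,v)=u\,w(u,v),\qquad w(0,v)=2\partial_ux_3(0,v).
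\]
By (2), $R'$ and $D'$ have no common component, and they meet at one such smooth point for each cross cap. Therefore
\begin{equation}\label{eq:RD}
R'\cdot D'\ge c,
\end{equation}
and equality forces these $c$ points to be the only common points.

\begin{prop}\label{pr:key}
$\Pi\ge R'\cdot D'$.
\end{prop}

\begin{proof}
Since $\bar X$ is Cohen--Macaulay, $E=\pi_*\cO_{\bar X}$ is a vector bundle of rank $d$. Consider the evaluation map
\[
q^*E\to\cO_{\hat X}^d,\qquad g\mapsto(\tau_1^*g,\dots,\tau_d^*g).
\]
In codimension one it is an isomorphism off the $R_{ij}$. In the chart \eqref{eq:model} its image is $\{(g_1,\dots,g_d):g_i\equiv g_j\bmod u\}$.

Filter $q^*E$ generically by the vanishing of the first $j$ coordinates. On a suitable resolution $\rho:\hat X'\to\hat X$, this rational section of the flag bundle extends to a flag of subbundles
\[
\rho^*q^*E=E_0\supset E_1\supset\dots\supset E_d=0.
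\]
The $j$-th coordinate embeds $E_{j-1}/E_j$ in $\cO$, so $E_{j-1}/E_j=\cO(-D_j)$. The description of the image gives $\rho_*D_j=\sum_{i<j}R_{ij}$. Thus $D_j$ is the Mumford pull-back of this divisor plus an exceptional $\Q$-divisor. The two summands are orthogonal, and the second has non-positive square. Hence
\[
2\,d!\,\ch_2(E)=\sum_jD_j^2\le\sum_j\Big(\sum_{i<j}R_{ij}\Big)^2.
\]
Put $a=R_{12}^2/d!$ and $b=R_{12}\cdot R_{13}/d!$. By the $\mathfrak S_d$-symmetry, this inequality and the formula for $\tau_1^*R$ give
\begin{align*}
12\ch_2(E)&\le3d(d-1)a+2d(d-1)(d-2)b,\\
R^2&=d(d-1)a+d(d-1)(d-2)b.
\end{align*}
The term $b$ cancels, and we obtain $12\ch_2(E)\le2R^2+d(d-1)a$.

The map $\hat X\to X_2$ has degree $(d-2)!$. So $d(d-1)a=R'^2$, and $h\cdot R'=h\cdot R_{12}/(d-2)!=HR$. Since $R'+D'\sim h$, it follows that
\[
12\ch_2(E)\le2R^2+HR-R'\cdot D'.
\]
The discriminant of the trace form of $E$ vanishes simply along the branch curve, which has degree $HR$. So $\deg E=-\frac12HR$. By Riemann--Roch on $\PP^2$,
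\[
12\chi(\cO_{\bar X})=12d-9HR+12\ch_2(E)\le12H^2-8HR+2R^2-R'\cdot D'.
\]
Substituting $R=K_{\bar X}+3H$ gives the claim.
\end{proof}

\subsection{The case of equality}

\begin{lem}\label{le:inj}
An injective admissible germ $(X,0)\to(\C^3,0)$ is an embedding.
\end{lem}

\begin{proof}
The germ is finite, and its image is a hypersurface which is smooth off $0$. Such a surface is normal. A finite bijection onto it is therefore an isomorphism.
\end{proof}

\begin{prop}\label{pr:top}
$\Omega_X\le-12p_g-\frac32(K^2+s)$. If equality holds, then $(X,0)$ embeds in $(\C^3,0)$.
\end{prop}

\begin{proof}
The inequality follows from Lemma \ref{le:defect}, Proposition \ref{pr:key} and \eqref{eq:RD}. Suppose that equality holds and that $X$ is singular. Then $R'$ and $D'$ have no common point over $(o,o)$.

Let $B$ be a small ball around $\pi(o)$, and let $U$ be the component of $\pi^{-1}(B)$ containing $o$. The covering $U\to B$ has degree at least two. Its monodromy group is transitive, by normality, and is generated by transpositions. So it is a full symmetric group, and it is transitive on ordered pairs. It follows that the part $U_2$ of $X_2$ over $U\times U$ is connected, and so it contains exactly one point $o_2$ over $(o,o)$.

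The ramification curve passes through $o$, so $o_2\in R'$. Hence $o_2\notin D'$, and $D'\cap U_2=\emptyset$ after shrinking $B$. Suppose that $x\ne y$ in $U$ and $F(x)=F(y)$. The pair $(x,y)$ lifts to a point of $U_2\setminus R'$ at which $\tau_1^*x_3=\tau_2^*x_3$. This point lies on $D'$, a contradiction. So $F$ is injective on $U$, and Lemma \ref{le:inj} applies.
\end{proof}

\section{The proof of Theorems \ref{th:main}, \ref{th:ineq} and \ref{th:high}}

\subsection{Proof of Theorem \ref{th:main}}
The first two identities in (b) are Propositions \ref{pr:diff} and \ref{pr:length}. Formula \eqref{eq:closed} follows from \eqref{eq:kappa} and Lemma \ref{le:linkage}.

If $\Omega(f_\Phi)=\Omega(f_\Psi)$, then $C(\Phi)=C(\Psi)$. By Proposition \ref{pr:complex} and Lemma \ref{le:formal}, the two immersions are regularly homotopic. Together with Proposition \ref{pr:cofinite} this proves (a). \qed

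\subsection{Proof of Theorem \ref{th:ineq}}\label{ss:hyp}
The inequality follows from Proposition \ref{pr:top} and $C(\Phi)\ge0$.

For a singular hypersurface $X=\{G=0\}\subset\C^3$ we have
\[
Y=\{(x,[v])\in\C^3\times\PP^2:G(x)=0,\ dG_x(v)=0\}.
\]
Indeed, every component of the right side has dimension at least $3$, so none lies in $0\times\PP^2$. Thus $Y$ is a reduced local complete intersection, and $Y_0=\PP^2$.

(1) $\Rightarrow$ (2). By Proposition \ref{pr:top}, $X$ is smooth or a singular hypersurface. In both cases $Y_0$ is the whole projectivized Zariski tangent space. Also $C(\Phi)=0$, so $Z(\Phi)=\emptyset$ by Lemma \ref{le:zero}. Hence $d\Phi_0$ is injective on the Zariski tangent space, and $\Phi$ is an embedding.

(2) $\Rightarrow$ (1). In \eqref{eq:def} take for $W$ the Milnor fibre of the image, and for $N$ its trivial normal bundle. The framing extends over $W$, so $\Omega(f_\Phi)=\frac32\sigma(W)$; compare \cite{T1}. The formulae of Durfee \cite{Du} and Laufer \cite{La} give $\sigma(W)=-8p_g-K^2-s$.

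(2) $\Leftrightarrow$ (3). If the germ $\Phi$ is not injective, the closure of its set of double values contains a curve through $0$. This curve meets all small spheres, so $f_\Phi$ is not an embedding. Thus (3) implies (2) by Lemma \ref{le:inj}. The converse is clear. \qed

\subsection{Proof of Theorem \ref{th:high}}
If $p<\dim C_4(X)$, then $p\le\dim Y_0\le2n-2$. Any $p$ linear forms have a common zero on $Y_0$, so Lemma \ref{le:zero} excludes admissible germs. If $p\ge\dim C_4(X)$, a general linear map has no zero on $Y_0$ and is admissible.

Let $p\le2n-2$, and let $\Phi,\Psi$ be admissible. By Lemma \ref{le:zero} their differentials have no zero on $Y_0$. The same holds for $(1-t)\Phi+t\Psi$, for all but finitely many $t\in\C$. Join $0$ to $1$ by a path avoiding these values. By compactness, the differentials along the path have no zero on a fixed neighbourhood of $Y_0$. So $d\Phi|_M$ and $d\Psi|_M$ are homotopic. If $p\ge2n$, they are homotopic because $V_n(\C^p)$ is $2n$-connected. Lemma \ref{le:formal} now gives (a).

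In (b), the map is well defined and injective by Lemma \ref{le:formal} and Proposition \ref{pr:mod}. It is surjective by Proposition \ref{pr:cofinite}. \qed

\section{Examples}\label{s:ex}

\subsection{Hypersurfaces}
Let $X=\{G=0\}\subset\C^3$ be singular, with Jacobian ideal $J(G)$. Put
\[
m_1=\min\{\dim\cO_{X,0}/(g,h):g\in J(G),\ h\in\m\}.
\]
This is the multiplicity of the general polar curve. It equals $\mu^{(2)}+\mu^{(1)}$, the sum of the Milnor numbers of a general plane section and a general line section \cite{Te}. In particular $m_1\ge2$.

\begin{prop}\label{pr:hyp}
$\cS(X)$ contains every finite number $\dim\cO_{\C^3,0}/(G,\xi G,h)$, where $\xi$ is a vector field with $\xi(0)\ne0$ and $h\in\m$. These are the values of $C$ on the germs whose linear part has rank two. The smallest positive element of $\cS(X)$ is $m_1$.
\end{prop}

\begin{proof}
If the linear part has rank three, then $C(\Phi)=0$. If it has rank two, we may assume that $\phi_1,\phi_2$ extend to a coordinate system $(\phi_1,\phi_2,z)$. Put $\xi=\partial_z$. By \ref{ss:hyp}, the zero scheme of $d\Phi$ on $Y$ has local ring $\cO_{\C^3,0}/(G,\xi G,\xi\phi_3)$. Its length is $C(\Phi)$, because $Y$ is Cohen--Macaulay. Every pair $(\xi,h)$ occurs: rectify $\xi$ and solve $\xi\phi_3=h$.

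So germs of rank two have $C\ge m_1$. By \eqref{eq:semi} the same holds for smaller rank. Finally, let $(g,h)$ attain $m_1$, and write $g=\xi G$. Adding a small constant field to $\xi$ makes $\xi(0)\ne0$ and does not increase the length.
\end{proof}

\begin{ex}[Simple singularities]
Here $p_g=0$, $K=0$ and $s=k$, so $\Omega_X=-\frac32k$. We have $m_1=2$ for type $A$, and $m_1=3$ for types $D$ and $E$. All larger values occur, which proves Example \ref{ex:ade}.

For $G=xy-z^{k+1}$, take $h=z$ and $\xi=\partial_z+\partial_x+x^{j-1}\partial_y$ with $j\ge1$. This gives $C=j+1$.

For $G=z^2+x^2y+y^{k-1}$, take $\xi=\partial_z$ and $h=y-x^j$ with $j\ge1$. This gives $C=j+2$.

For $E_k$ write $G=z^2+y^3+G_1$, with $G_1=x^4$, $x^3y$ or $x^5$. Take $h=x$ and $\xi=\partial_x+a\partial_y+b\partial_z$. On the cusp $x=0$, the function $\xi G$ is an arbitrary element of $(y^2,z)=t^3\C\{t\}$. This gives every $C\ge3$.
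\end{ex}

\begin{ex}[The gaps need not form an interval]
For $G=z^2+y^5+x^7$ we have $\cS(X)=\{0,5,7,8,9,\dots\}$. Indeed, $m_1=5$. With $h=x$ we get, as for $E_k$, the orders of the elements of $(z,y^4)\subset\C\{t^2,t^5\}$. These are $5,7,8,9,\dots$.

It remains to exclude $6$. If $(\xi z)(0)\ne0$, the curve $G=\xi G=0$ is a plane branch with semigroup $\langle5,7\rangle$, which omits $6$. Otherwise give $x,y,z$ the weights $10,14,35$. Then $G,\xi G,h$ have weighted orders at least $70,45,10$, so
\[
C\ge\frac{70\cdot45\cdot10}{10\cdot14\cdot35}>6.
\]
A germ of rank at most one has small linear perturbations of rank two with kernel in $\{z=0\}$. So it too has $C>6$, by \eqref{eq:semi}.
\end{ex}

\begin{ex}[Dependence on the analytic type]
The hypersurfaces $x^2+y^7+z^{14}=0$ and $x^3+y^4+z^{12}=0$ have the same link, the circle bundle of degree $-1$ over a curve of genus $3$. Here $K^2+s=-24$, and the geometric genera are $9$ and $8$. So $(\Omega_X,m_1)$ is $(-72,7)$ for the first and $(-60,8)$ for the second. Neither $\Omega_X$ nor $\cS(X)$ is determined by $M$.
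\end{ex}

\subsection{Cones}
Let $X$ be the cone over a smooth projectively normal curve of degree $d\ge2$ and genus $g$. For $\Lambda$, each $P_j$ consists of $r=2d+2g-2$ lines, so $P_2\cdot P_3=r^2/d$. Also $\mu(\phi_1)=d+2g-1$, $K^2=-(d+2g-2)^2/d$, $s=1$ and $b_1(M)=2g$. By \eqref{eq:closed},
\[
\Omega_X=-\frac{5d+3}{2}-6(g-1)-\frac{2(g-1)^2}{d}.
\]

\begin{ex}[Plane curves]
Here $\cS(X)=\{0\}\cup\{k:k\ge d(d-1)\}$. Indeed, the general polar curve consists of $m_1=d(d-1)$ distinct lines. Take $h=w+w_1^j$ with $j\ge1$, where the linear form $w$ vanishes on exactly one of the lines and $w_1$ is a general linear form. This gives $C=m_1+j-1$.
\end{ex}

\begin{ex}[Curves not contained in a plane]
Here $\cS(X)=\Z_{\ge0}$. Indeed, $Y_0$ is the tangent surface of the curve, and its general point lies on only one tangent line. So for general linear $\phi_1,\phi_2$, the set $Z(\phi_1,\phi_2)$ consists of $r$ lines $l_i\times[v_i]$ with distinct points $[v_i]$. They are cut out transversally off $Y_0$. Perturbing $\phi_3$ by a linear form shows that
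\[
C(\Phi)=\sum_i\operatorname{ord}_0\big(d\phi_3(v_i)|_{l_i}\big).
\]
Let $w$ be a linear form vanishing on $v_1$ and on no other $v_i$, and let $w_1$ be general. Then $\phi_3=w+w_1^{k+1}$ gives $C=k$.

For example, the cone over the rational normal curve has the lens space $L(d,1)$ as its link. Its holomorphic values of $\Omega$ are exactly $-(d-1)(5d-4)/(2d)-k$ with $k\in\Z_{\ge0}$.
\end{ex}

\section{Final remarks. The gaps}

\subsection{}
For a given singular surface, finding the gaps is a finite problem. They are smaller than $2\delta(\Delta)$ by Proposition \ref{pr:cofinite}. Fix $k$ and put $N=k+\ell(\Lambda)$. By Proposition \ref{pr:length} and Nakayama's lemma, $\Phi$ is admissible with $C(\Phi)=k$ if and only if
\[
\dim\cN_0\Big/\Big(\sum_i\cO_{X,0}\,d\phi_i+\m^{N+1}\cN_0\Big)=N.
\]
This is a rank condition on a matrix which depends linearly on the $(N+1)$-jet of $\Phi$.

\subsection{}
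Finally, we allow the map to be singular at other interior points. Call an immersion $M\looparrowright S^5$ \emph{$X$-fillable} if it is regularly homotopic to $\Psi|_{\partial U}$, for $U$ and $\Psi$ as follows. The set $U$ is a compact neighbourhood of $0$ in a small representative of $X$, and $\partial U$ is identified with $M$ by an isotopy in $X^*$. The map $\Psi$ is holomorphic near $U$ and sends $(U,\partial U)$ to a round ball $(B^6,S^5)$ in $\C^3$. Along $\partial U$ it is immersive and transverse to $S^5$.

\begin{prop}\label{pr:fill}
For every normal surface singularity, $\Omega$ maps the $X$-fillable classes bijectively onto $\Omega_X-\Z_{\ge0}$.
\end{prop}

\begin{proof}
As in Lemma \ref{le:formal}, the class of $\Psi|_{\partial U}$ corresponds to the complex monomorphism $d\Psi|_{\partial U}$. Its invariant $C$ counts the cross caps in $U$ of a generic perturbation, so it is non-negative. By Propositions \ref{pr:complex} and \ref{pr:diff}, it remains to realize each $k\ge0$. For smooth $X$ this is done in \cite{NP}.

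For singular $X$ take a generic $(\Phi',\phi)\in\mathcal P_1^3$ as in \ref{ss:generic}. Then $\Phi'$ is finite and $\Delta\ne\emptyset$. Fix a small closed ball $B^4_\delta\subset\C^2$. In a slightly larger open ball, $\Delta$ is a contractible Stein curve. So it carries a holomorphic function with exactly $k$ zeros, all simple and in the interior of $B^4_\delta\setminus\{0\}$. Extend this function to a holomorphic function $u$ on the larger ball, and put
\[
\Psi=(\Phi',\,t\,(u\circ\Phi')\phi),\qquad U=\Psi^{-1}(B^6_\delta).
\]
For small $t\ne0$, the function $|\Psi|^2$ is $C^1$-close to $|\Phi'|^2$. So $\Psi$ is transverse to $S^5_\delta$, and $\partial U$ is isotopic to $M$. By the proof of Lemma \ref{le:add}, the section $d\Psi$ has exactly $k$ zeros over $U$, all transverse and over the interior.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

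\bibitem{Du} A. Durfee, \emph{The signature of smoothings of complex surface singularities}, Math. Ann. 232 (1978), 85--98.

\bibitem{Hi} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem{dJ} T. de Jong, \emph{The virtual number of $D_\infty$ points I}, Topology 29 (1990), 175--184.

\bibitem{Ju} A. Juh\'asz, \emph{A geometric classification of immersions of 3-manifolds into 5-space}, Manuscripta Math. 117 (2005), 65--83.

\bibitem{KNS} A. Katanaga, A. N\'emethi and A. Sz\H ucs, \emph{Links of singularities up to regular homotopy}, arXiv:1310.4976.

\bibitem{KT} S. Kleiman and A. Thorup, \emph{A geometric theory of the Buchsbaum--Rim multiplicity}, J. Algebra 167 (1994), 168--231.

\bibitem{Ko} U. Koschorke, \emph{Vector fields and other vector bundle morphisms: a singularity approach}, Lecture Notes in Math. 847, Springer, 1981.

\bibitem{La} H. Laufer, \emph{On $\mu$ for surface singularities}, Proc. Sympos. Pure Math. 30, Part 1 (1977), 45--49.

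\bibitem{Li} B.-H. Li, \emph{On classification of immersions of $n$-manifolds in $(2n-1)$-manifolds}, Comment. Math. Helv. 57 (1982), 135--144.

\bibitem{Lo} E. Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, Cambridge Univ. Press, 1984.

\bibitem{MT} B. Moishezon and M. Teicher, \emph{Simply-connected algebraic surfaces of positive index}, Invent. Math. 89 (1987), 601--643.

\bibitem{Mo} D. Mond, \emph{Some remarks on the geometry and classification of germs of maps from surfaces to 3-space}, Topology 26 (1987), 361--383.

\bibitem{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

\bibitem{NP} A. N\'emethi and G. Pint\'er, \emph{Immersions associated with holomorphic germs}, Comment. Math. Helv. 90 (2015), 513--541; arXiv:1404.2853.

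\bibitem{Pa} G. F. Paechter, \emph{The groups $\pi_r(V_{n,m})$ (I)}, Quart. J. Math. Oxford 7 (1956), 249--268.

\bibitem{SST} O. Saeki, A. Sz\H ucs and M. Takase, \emph{Regular homotopy classes of immersions of 3-manifolds into 5-space}, Manuscripta Math. 108 (2002), 13--32.

\bibitem{T1} M. Tanabe, \emph{Regular homotopy classes of links of simple singularities and immersions associated with their Dynkin diagrams}, arXiv:2405.02513.

\bibitem{T2} M. Tanabe, \emph{Thom polynomials relative to prescribed maps around the boundary}, arXiv:2603.15010.

\bibitem{Te} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\end{thebibliography}
\end{document}
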